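# A short proof that the open $r$-spin Witten bundle is canonically relatively oriented

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tessler and Zhao glued moduli spaces of graded $r$-spin disks and cylinders by point insertion, and proved that the Witten bundle on the glued space is canonically relatively oriented. We derive their theorem from one exact sequence, which identifies the sum of the Witten bundle and the tangent bundle, at each smooth surface, with a complex vector space. Compatibility with gluing follows from one local computation at a node. The proof does not distinguish between genera or between separating and non-separating nodes.

## 1. Introduction

Fix $r\ge2$ and $0\le\mathfrak h\le\lfloor r/2\rfloor-1$. Let $\widetilde{\mathcal M}^{1/r,\mathfrak h}_{g,B,I}$ be the glued moduli space of [TZ1], with boundary twists $B$ and internal twists $I$. Let $J$ be the Serre dual of the spin bundle, and let $\widetilde{\mathcal{QM}}$ be the open subset where $H^1(J)=0$. It carries the Witten bundle $\widetilde{\mathcal W}$ and the cotangent lines $\mathbb L_i$. The definitions are recalled in §2 and §5.

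**Theorem.** *For every $g\ge0$ and all $d,d_i\geq 0$, the bundle*
$$\widetilde{\mathcal W}^{\oplus(2d+1)}\oplus\bigoplus_{i\in I}\mathbb L_i^{\oplus d_i}\longrightarrow\widetilde{\mathcal{QM}}$$
*is canonically relatively oriented.*

For $g=0$ the base is the whole glued space. For $g=1$ it is the complement of the dimension-jump locus. These two cases are the main theorem of Tessler and Zhao [TZ1, Theorem 4.14].

**Previous work.** Buryak, Clader and Tessler [BCT] constructed the relative orientation for disks with all boundary twists $r-2$, without gluing. For $r=2$ and a Witten bundle of rank zero, Solomon and Tessler oriented the moduli spaces in all genera; see [T]. The orientation of [TZ1] underlies the intersection theories of [TZ2, TZ3], and the subject is surveyed in [GKT]. I know of no other proof of the theorem of [TZ1].

That proof orients the moduli space and the Witten bundle separately, once for disks and once for cylinders, using coordinates and bases of sections with prescribed zeros. For cylinders it treats rank zero separately, and checks independence of the order of the two boundary circles and of the distribution of zeros between them. It then introduces two correcting signs and follows each factor through three kinds of boundary degeneration.

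**What is new.** We orient neither factor. We choose a holomorphic map $s$ from the logarithmic tangent sheaf to $J$ that is positive along the boundary. Such maps form a nonempty convex set. The zeros of $s$ are not real, so in the resulting sequence
$$0\to \mathcal W\to Q_s\to T\mathcal M\to0$$
the middle term is complex. This gives the orientation (§3). When a boundary node forms, one conjugate pair of zeros falls into it, and this gives the boundary orientation (§4).

There is no induction, and the extension to $g\ge2$ needs no further argument. From [BCT, TZ1] the proof takes only the spaces and bundles that appear in the statement. The appendix, which the proof does not use, checks that for $g=0,1$ we obtain exactly the orientation of [TZ1].

**Borrowed ideas.** The sign $(-1)^\kappa$ in §5, and the plan of comparing the two sides of a wall through the normalization, come from [TZ1]. Reducing a real orientation problem to a complex one is a familiar principle; see [FOOO, Ch. 8], [GZ] and, for the use of divisors, [C]. Lemma 1 is a classical type of convexity argument, in the spirit of Ahlfors [A].

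## 2. Setting

### 2.1. Graded surfaces

Let $\Sigma$ be a compact Riemann surface, possibly disconnected, each of whose components has boundary. Let $C$ be its double. Genus always means the genus of the double. "Real" means compatible with conjugation, and a superscript $\mathbb R$ denotes the conjugation-invariant part.

Give $\Sigma$ internal markings $z_i$ and boundary markings $x_j$, with *twists* $a_i,b_j\in\{0,\dots,r-1\}$, so that the marked double is stable. A *graded $r$-spin structure* consists of a real line bundle $S$ on $C$, a real isomorphism
$$S^{\otimes r}\cong\omega_C\Big(-\sum a_i(z_i+\bar z_i)-\sum b_jx_j\Big),$$
and a *grading*. The grading is an orientation of $S^{\mathbb R}$ over $\partial\Sigma\setminus\{x_j\}$ for which $r$-th powers of positive vectors are positive covectors on $\partial\Sigma$. A boundary marking is *legal* if the grading flips there, and *illegal* otherwise. Put
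$$J=\omega_C\otimes S^{-1},\qquad \Theta=\omega_C^{-1}\Big(-\sum(z_i+\bar z_i)-\sum x_j\Big),\qquad W=H^0(J)^{\mathbb R}.$$
The bundle $J$ inherits a grading, which flips at the same points.

The moduli space of such surfaces is compactified by stable orbifold curves [BCT; TZ1, §2]. The result is an orbifold with corners, whose charts are products of copies of $\mathbb R$, $[0,\infty)$ and $\mathbb C$. There is one half-line for each real node and one copy of $\mathbb C$ for each conjugate pair of nodes. We push $J$ forward to the coarse curve, which does not change its cohomology.

Let $\mathcal{QM}$ be the locus where all boundary markings are legal and $H^1(J)=0$, or equivalently $H^0(S)=0$. There the spaces $W$ form the Witten bundle $\mathcal W$. A *relative orientation* of a bundle $E$ is an orientation of $E\oplus T\mathcal M$, where $T\mathcal M$ is the tangent bundle of the moduli space. We orient boundaries by putting the outward normal first.

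### 2.2. Standard facts

Besides Riemann–Roch and Serre duality, we use the following.

**Base change** ([BS, Ch. III], [M, Theorem 22.5]). Consider coherent sheaves on a proper flat family of curves, flat over the base. If $H^1$ vanishes on a fibre, the nearby spaces $H^0$ form a vector bundle. In particular, sections on that fibre extend, and real sections extend to real sections by averaging. If $H^0$ vanishes on a fibre, the nearby spaces $H^1$ form a vector bundle. A map of such sheaves that is injective on every fibre has flat cokernel.

**Kodaira–Spencer.** A graded structure deforms uniquely with the underlying smooth marked surface, so $T\mathcal M=H^1(\Theta)^{\mathbb R}$ at a smooth surface. A vector field $v$ near the boundary of a region $R\subset C$ is a Čech cocycle. It represents the deformation that cuts out $R$ and reglues its point $\zeta$ to the point $\zeta+\epsilon v(\zeta)$ of the complement. Stability gives $H^0(\Theta)=0$.

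### 2.3. The collar of a wall

A boundary node is *Neveu–Schwarz* (NS) if the twists of its half-nodes add up to $r-2$. By the definition of a grading on a nodal surface, one half-node $p$ is then illegal and the other, $q$, is legal. A *wall* is a stratum of surfaces whose only node is an NS boundary node. We write out the standard local model (cf. [J, Wo]) in order to fix signs.

Let $\nu:\hat C\to C_0$ be the normalization; hats denote objects on it. Choose real coordinates $x$ at $p$ and $y$ at $q$ that map $\hat\Sigma$ to the upper half-plane. Let $b$ be the twist of $p$. Choose real frames $\sigma_p,\sigma_q$ of $\hat S$, positive for $x>0$ and $y>0$ respectively, with
$$\sigma_p^r=x^b\,dx,\qquad \sigma_q^r=y^{r-2-b}\,dy.$$
Since $p$ is illegal, $\sigma_p$ is also positive for $x<0$. Hence $b$ is even.

Smooth the node by $xy=-t$, where $t=\tau^r$ and $\tau\ge0$. On the neck $R=\{|x|,|y|\le\rho\}$ we have
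$$\sigma_q^r=(-\tau^{r-1-b}x^{-1}\sigma_p)^r .$$
Of the $r$ ways to glue the spin bundle, exactly one respects the gradings, namely $\sigma_q=-\tau^{r-1-b}x^{-1}\sigma_p$. So the wall is the moduli space of the normalizations, and a chart $U$ of it has a collar $U\times[0,\epsilon)$ with normal coordinate $\tau$.

The frames $e_p=dx/\sigma_p$ and $e_q=dy/\sigma_q$ of $\hat J$ satisfy
$$x\,e_q=-\tau^{b+1}e_p,\qquad y\,e_p=\tau^{r-1-b}e_q. \tag{1}$$
Both $e_p$ and $e_q/y$ are positive for the grading.

In the orbifold chart $x=\xi^r$, $y=-\eta^r$, $\xi\eta=\tau$, the sections $e_p$ and $e_q$ are $\xi^{r-1-b}$ and $-\eta^{b+1}$ times one frame. Thus the invariant sections, which are the sections of $J$ near the node, are the expressions
$$f(x,\tau)e_p+f'(y,\tau)e_q$$
with $f,f'$ holomorphic. In particular $J$ is flat over the base and restricts to $\nu_*\hat J$ at $\tau=0$. Therefore
$$H^*(C_0,J)=H^*(\hat C,\hat J). \tag{2}$$

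The coordinate fields $\partial_{u_i}$ of $U$ are represented by cocycles away from the neck, independent of $\tau$. The field $t\partial_t$ rescales $y$, so it is represented on $\partial R$ by
$$v=y\partial_y\ \text{ on the $y$-side},\qquad v=0\ \text{ on the $x$-side}.$$
These cocycles also make sense at $\tau=0$. There $\Theta$ is generated near the node by $x\partial_x=-y\partial_y$, and $\nu_*\hat\Theta/\Theta$ is the line spanned by $v$. This gives an exact sequence
$$0\to\mathbb R\,t\partial_t\to H^1(C_0,\Theta)^{\mathbb R}\to H^1(\hat C,\hat\Theta)^{\mathbb R}=TU\to0. \tag{3}$$
So $t\partial_t$ and the $\partial_{u_i}$ form a frame of $H^1(\Theta)^{\mathbb R}$ up to and including $\tau=0$.

## 3. The orientation

**Lemma 1.** *Let $\Sigma$ be connected of genus $g$, and let $N$ be a real line bundle on $C$ with $N^{\mathbb R}\to\partial\Sigma$ oriented. If $\deg N>2g-2$, then $N$ has a real holomorphic section that is positive on all of $\partial\Sigma$.*

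*Proof.* Choose a metric on $N^{\mathbb R}$. For $a\in\partial\Sigma$, let $\lambda_a$ be the positive unit covector on $N_a^{\mathbb R}$. The $\lambda_a$ define a compact set of functionals on $H^0(N)^{\mathbb R}$. If no section is positive, the separation theorem puts $0$ in their convex hull:
$$\sum_{i=1}^m c_i\lambda_{a_i}=0\quad\text{on }H^0(N),$$
with $m\geq 1$, $c_i>0$ and the points $a_i$ distinct.

By Serre duality, there is then a meromorphic section $\psi$ of $\omega_C\otimes N^{-1}$ whose only poles are simple poles at the $a_i$, with residues $c_i\lambda_{a_i}$. By averaging we may take $\psi$ real. Along $\partial\Sigma$ it is positive just after each pole and negative just before the next. So it has at least $m$ zeros. Hence $2g-2-\deg N\ge0$, a contradiction. ∎

Now let $\Sigma$ be a smooth graded surface with $H^1(J)=0$ and at most one illegal marking $p$. If there is none, ignore all terms involving $p$.

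Call a real homomorphism $s:\Theta\to J$ **positive** if it

- takes positive tangent vectors of $\partial\Sigma\setminus\{x_j\}$ to positive vectors,
- does not vanish at the legal markings, and
- has a simple zero at $p$.

The local frame $x\partial_x$ of $\Theta$ changes direction at every boundary marking, while the grading of $J$ flips at every boundary marking except $p$. So the real part of
$$N=J\otimes\Theta^{-1}(-p)$$
is oriented along the whole boundary. Positive maps are exactly the positive sections of $N$. In particular, they form a convex set.

Consider a component of $C$ of genus $g$ with $n$ marked points, conjugates included. Since $H^1(J)=0$, we have $\deg J\ge g-1$ there, so
$$\deg (J\otimes\Theta^{-1})\ge(2g-2)+(g-1+n).$$
By stability, $g-1+n\ge1$. If the component has an internal marking, then $g-1+n\ge2$. Lemma 1 and Serre duality therefore give:

> $(*)$ Suppose there is no illegal marking, or the component of $p$ has an internal marking. Then positive maps exist, and $H^1(N)=H^1(J\otimes\Theta^{-1})=0$.

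A positive map is injective as a map of sheaves. As $H^0(\Theta)=H^1(J)=0$, its cohomology sequence is
$$0\to W\to Q_s\xrightarrow{\ \delta\ }T\mathcal M\to0,\qquad Q_s=H^0(J/s\Theta)^{\mathbb R}. \tag{4}$$
If $w$ is a section of $J$ on a neighbourhood of the zeros of $s$, then $\delta(w)$ is the class of the vector field $s^{-1}w$ on the boundary of that neighbourhood.

A real section of the torsion sheaf $J/s\Theta$ is determined by its restriction to $\Sigma$. Hence
$$Q_s=J_p^{\mathbb R}\oplus Q_s^\circ,$$
where $Q_s^\circ$ is the sum of the stalks at the interior zeros of $s$. The line $J_p^{\mathbb R}$ is oriented by the grading, and $Q_s^\circ$ is a complex vector space. So $Q_s$ is oriented. Any splitting of (4) transports this to an orientation $o(s)$ of $W\oplus T\mathcal M$, independent of the splitting.

**Proposition 2.** *When all boundary markings are legal, $o(s)$ does not depend on $s$. It defines a relative orientation $o$ of $\mathcal W\to\mathcal{QM}$.*

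*Proof.* In a family of pairs $(\Sigma,s)$, base change makes (4) an exact sequence of vector bundles. The middle one is a complex bundle, because no zero of $s$ meets $\partial\Sigma$. So $o(s)$ varies continuously.

By convexity, $o(s)$ is independent of $s$. It is therefore preserved by all isomorphisms of graded surfaces. By $(*)$, a positive map extends to nearby surfaces, and it stays positive there. So $o$ is a relative orientation over the locus of smooth surfaces.

In each chart this locus is a product of copies of $\mathbb R$, $(0,\infty)$ and $\mathbb C^*$. It is connected and dense, so $o$ extends uniquely to $\mathcal{QM}$. ∎

**Lemma 3.** *Adding an internal marking $z$ of twist $0$ multiplies $o$ by the complex orientation of $T_z\Sigma$.*

*Proof.* The bundle $J$ is unchanged, and $s$ restricts to a positive map on $\Theta(-z-\bar z)$. The new sequence (4) maps onto the old one. The kernels are $0$, $T_z\Sigma$ and $T_z\Sigma$. The middle kernel is a complex subspace, and $\delta$ is the identity on it. ∎

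## 4. The boundary orientation

**Proposition 4.** *Let $\hat\Sigma$ be the normalization of a surface on a wall of $\mathcal{QM}$. Suppose the component of $p$ has an internal marking, and let $\hat s$ be a positive map on $\hat\Sigma$. Then the boundary orientation of $W\oplus TU$ induced by $o$ is $o(\hat s)$.*

*Proof.* Fix the point of $U$ and let $\tau$ vary.

**Step 1: extend $\hat s$ to a positive map for $\tau>0$.** On $C_0$ we have $J\otimes\Theta^{-1}=\nu_*(\hat J\otimes\hat\Theta^{-1})$. By $(*)$ and base change, every real map $\hat\Theta\to\hat J$ extends to the family. Let $s$ extend $\hat s$. Near the node, write
$$s(x\partial_x)=f(x,\tau)\,e_p-\beta(y,\tau)\,e_q .$$
Here $f(0,0)=0$, because $\hat s$ vanishes at $p$.

Since $H^1(N)=0$, some real map $\hat\Theta\to\hat J$ is nonzero at $p$. Its extension $s_1$ has a coefficient $f_1$ with $f_1(0,0)\neq0$. Replace $s$ by $s-\frac{f(0,\tau)}{f_1(0,\tau)}s_1$. This changes nothing at $\tau=0$, and now
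$$s(x\partial_x)=x\,\alpha(x,\tau)\,e_p-\beta(y,\tau)\,e_q. \tag{5}$$

At $\tau=0$ this says $\hat s(\partial_x)=\alpha e_p$ and $\hat s(\partial_y)=\beta e_q/y$. So $\alpha(0,0)>0$ and $\beta(0,0)>0$. Shrink the neck $R$ so that $\alpha$ and $\beta$ do not vanish on it for small $\tau$. For $\tau>0$, equations (1) and (5) give
$$s(\partial_x)=\big(\alpha+\tau^{b+1}x^{-2}\beta\big)\,e_p ,$$
which is positive at the real points of $R$. Outside $R$, positivity persists for small $\tau$ by compactness.

**Step 2: orient the contribution of the neck.** By base change, $s$ gives an exact sequence of vector bundles over $0\le\tau<\epsilon$:
$$0\to W\to Q^R\oplus Q^\circ\xrightarrow{\ \delta\ }H^1(\Theta)^{\mathbb R}\to0. \tag{6}$$
Here $Q^R$ and $Q^\circ$ are the real sections of $J/s\Theta$ supported inside and outside $R$. The bundle $Q^\circ$ is complex, with fibre $Q^\circ_{\hat s}$ at $\tau=0$.

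At $\tau=0$, the stalk of $s\Theta$ at the node is spanned by the element (5) and the multiples of $x^2e_p$ and $ye_q$. So $e_p,e_q$ is a basis of $Q^R$ at $\tau=0$, and hence for all small $\tau$.

For $\tau>0$ the map $s$ therefore has exactly two zeros in $R$. By Step 1 they are not real. So they are $x_0$ and $\bar x_0$, with $\operatorname{Im}x_0>0$, and $Q^R$ is the complex line $J_{x_0}$. In this line
$$e_q=-\frac{\tau^{b+1}}{x_0}\,e_p,\qquad \operatorname{Im}\Big(-\frac1{x_0}\Big)>0 .$$
Thus $e_p\wedge e_q$ is the complex orientation of $Q^R$. Write $o^\circ$ for the complex orientation of $Q^\circ$. For $\tau>0$, the orientation $o$ is then the one induced through (6) by
$$e_p\wedge e_q\wedge o^\circ=(-e_q)\wedge(e_p\wedge o^\circ). \tag{7}$$

**Step 3: set $\tau=0$.** In $Q^R$ we have $\beta(0,0)e_q=\beta(y,0)e_q=\hat s(v)$, with $v$ as in §2.3. So $\delta(e_q)$ is a positive multiple of $t\partial_t$.

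The inclusion $\Theta\subset\nu_*\hat\Theta$ maps (6) onto the sequence (4) of $\hat s$. By (2) and (3), the kernels are $0$, $\mathbb Re_q$ and $\mathbb R\,t\partial_t$. Moreover, $e_p\wedge o^\circ$ is by definition the orientation of $Q_{\hat s}$. So at $\tau=0$, (7) induces the orientation
$$(-t\partial_t)\wedge o(\hat s)$$
of $W\oplus H^1(\Theta)^{\mathbb R}$. By continuity, this formula describes $o$ for small $\tau>0$. There $-t\partial_t$ points towards the wall, that is, outward. ∎

## 5. Point insertion and the proof of the theorem

We recall the glued space of [TZ1, §4], and check that its walls and bundles match.

An *$(r,\mathfrak h)$-surface* is a finite collection of connected stable graded surfaces. All boundary markings are legal, with twists in $\{r-2,r-4,\dots,r-2-2\mathfrak h\}$. Some markings are arranged in disjoint *pairs*, each consisting of an internal marking of twist $h\le\mathfrak h$ and a boundary marking of twist $r-2-2h$. The unpaired markings are labelled by $I$ and $B$.

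The graph formed by the components and the pairs must be connected. The total genus is its first Betti number plus the genera of the components. A genus-zero component with just two markings, both paired, is *forbidden*. Let $\kappa$ be the number of pairs.

Call a disk a *bubble* if it has exactly one internal marking, of twist $h\le\mathfrak h$, and one special point on its boundary. If that point has twist $b'$, then $r\deg S=-2-2h-b'$. This forces
$$b'=r-2-2h,\qquad S\cong J\cong\Theta\cong\mathcal O(-1).$$
The boundary point is legal, since $S^{\mathbb R}$ is a Möbius band. For each $h$ there is one bubble, and it has no deformations or automorphisms.

Consider an NS boundary node whose illegal half-node $p$ has twist $2h\le2\mathfrak h$. It has type AI (after insertion) if its legal side is a bubble whose internal marking is paired. Otherwise it has type BI (before insertion). *Point insertion* at a BI node normalizes the node, attaches a bubble at $p$, and pairs the internal marking of the bubble with $q$. The inverse operation deletes the bubble and joins $p$ to $q$.

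Both operations preserve connectedness and total genus. Applied on a wall, neither creates a forbidden component:

- If the nodal component were forbidden, it would consist of two bubbles, and both half-nodes would be legal.
- A smooth component containing $q$ is forbidden after insertion exactly when the node joining $p$ to $q$ has type AI.

So point insertion matches the BI walls bijectively with the AI walls.

The glued space is the moduli space of $(r,\mathfrak h)$-surfaces modulo point insertion, which is also performed in the presence of further nodes. Equivalent surfaces become the same after normalizing all AI and BI nodes and discarding the bubbles at the AI nodes. By the local computation behind (2), and because $H^*(\mathcal O(-1))=0$, this process does not change $H^*(J)$. It also leaves the cotangent lines at unpaired markings unchanged. Thus $\mathcal{QM}$, $\mathcal W$ and the $\mathbb L_i$ descend to the glued space.

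As in [TZ1, §§4.5–4.6], a relative orientation on the glued space is a relative orientation on each piece such that matched walls receive opposite boundary orientations.

**Proof of the Theorem.** Take matched points on a BI wall and an AI wall. Their normalizations are $\hat\Sigma$ and $\hat\Sigma\sqcup\Delta$, where $\Delta$ is a bubble. We claim that $o$ induces the same boundary orientation from both sides.

Add an internal marking of twist $0$ to the component of $p$, varying in a small disk away from the neck. By Lemma 3, this multiplies both oriented collars by the same complex disk, so it does not affect the claim. By $(*)$, we may now choose positive maps $\hat s$ on $\hat\Sigma$ and $s_\Delta$ on $\Delta$.

By Proposition 4, the two boundary orientations are $o(\hat s)$ and $o(\hat s\sqcup s_\Delta)$. But $s_\Delta:\mathcal O(-1)\to\mathcal O(-1)$ is an isomorphism, and all three terms of its sequence (4) vanish. So $\hat s$ and $\hat s\sqcup s_\Delta$ have the same sequence (4), with the same orientation of the middle term. This proves the claim.

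Point insertion increases $\kappa$ by one. Therefore
$$(-1)^{\kappa}\,o$$
induces opposite orientations on matched walls, and by continuity on their closures. It is a relative orientation of $\widetilde{\mathcal W}$, and it depends on no choices.

Finally, each $\mathbb L_i$ is complex, and $\widetilde{\mathcal W}\oplus\widetilde{\mathcal W}$ is canonically oriented by listing any basis of a fibre twice. Adding these oriented summands to $\widetilde{\mathcal W}$ proves the theorem. ∎

## Appendix. Agreement with the orientation of Tessler and Zhao

The sign $(-1)^\kappa$ is the one used in [TZ1], and both orientations are products over the components. So it suffices to compare them on connected surfaces.

**Genus zero.** Let $\Sigma$ be the upper half-plane, with $\infty$ unmarked, $l$ internal markings, and boundary markings $x_1<\dots<x_k$. Put $m=\dim W$ and $n=k+2l$. Let $P$ be the monic polynomial of degree $n$ that vanishes at the markings and their conjugates. Let $e$ be a real meromorphic section of $J$ with divisor $(m-1)\infty$, positive for $x\gg0$.

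The degree $m+n-3$ of $N$ is even. Choose a monic real polynomial $F$ of that degree, prime to $P$ and without real zeros. Then $s(\partial_x)=(F/P)e$ is a positive map.

Use the monomial bases $1,x,x^2,\dots$ to orient
$$W=\mathbb R[x]_{<m}\,e,\qquad \mathfrak g=\mathbb R[x]_{<3}\,\partial_x,\qquad V=F^{-1}\,\mathbb R[x]_{<m+n}\,\partial_x .$$
Let $E=\mathbb R^k\oplus\mathbb C^l$ be the space of motions of the markings, with its standard orientation, so that $T\mathcal M=E/\mathfrak g$. Division by $F$ and by $P$ gives exact sequences
$$0\to\mathfrak g\to V\to Q_s\to0,\qquad 0\to W\to V\to E\to0,$$
with $o_{Q_s}\wedge o_{\mathfrak g}=o_V=o_E\wedge o_W$.

The two resulting maps $V\to T\mathcal M$ add up to zero, since their sum is represented by a coboundary. This contributes the sign $(-1)^{\dim\mathcal M}=(-1)^m$, which cancels the sign from moving $o_{\mathfrak g}$ past $o_W$.

The orientations $\tilde{\mathfrak o}$ of $T\mathcal M$ and $\mathfrak o$ of $W$ in [TZ1, Proposition 3.1 and Definition 3.5], based at $x_1$, are given by
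$$\tilde{\mathfrak o}\wedge o_{\mathfrak g}=(-1)^{\binom k2}o_E,\qquad \mathfrak o=\bigwedge_{i=1}^m\Big(-\prod_{j\ne i}(x-q_j)\,e\Big)=(-1)^{\binom{m+1}2}o_W,$$
where $q_1<\dots<q_m$. Since $m+k$ is odd,
$$o=(-1)^{\binom k2+\binom{m+1}2}\,\tilde{\mathfrak o}\wedge\mathfrak o=(-1)^{(m+1-k)/2}\,\tilde{\mathfrak o}\wedge\mathfrak o .$$
This is [TZ1, Definition 3.7], including its correcting sign.

**Genus one.** Take a non-separating wall with normalization $\hat\Sigma$, and the genus-zero wall with normalization $\hat\Sigma\sqcup\Delta$. Here we take $\mathfrak h$ maximal, which is harmless because neither orientation of a connected surface depends on $\mathfrak h$. Corollaries 3.14 and 3.18 of [TZ1] say that their orientation induces the same boundary orientation on these two walls. By §5, so does ours. Hence the two orientations agree on every component of $\mathcal{QM}$ that has a non-separating wall.

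Every component has one. Pinch an arc joining the two boundary circles. The node can fail to be NS only if it is Ramond (both twists $r-1$), which requires $r$ odd. So let $r$ be odd.

If some marking has nonzero twist, pinch two arcs that cut off only this marking. Integrality of $\deg S$ on the resulting disk prevents both nodes from being Ramond.

If all twists vanish, $S$ is a flat bundle with holonomy in the $r$-th roots of unity. Its holonomy along a boundary circle is real, hence trivial. A Ramond node would make the holonomy along the doubled arc trivial too. Then $S$ would be trivial, contradicting $H^0(S)=0$.
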